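\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\pa}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\dat}{\mathsf d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Controllability of quasi-linear Hamiltonian NLS equations\\
by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent\textbf{Abstract.}
We give a short, self-contained proof of the theorem of Baldi, Haus and Montalto
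on exact internal controllability of quasi-linear Hamiltonian Schr\"odinger
equations on the circle, including its higher regularity part. We differentiate
the equation and freeze its coefficients. One commutator identity shows that the
control Gramian is a positive multiple of the identity plus a smoothing operator,
and Banach's fixed point theorem then gives the control. No Nash-Moser theorem,
paradifferential calculus, conjugation to constant coefficients or Ingham
inequality is needed.
\emph{MSC2020:} 35Q55, 93B05.
\end{small}

\bigskip

\noindent\emph{Contents.}
\ref{sec:intro} Introduction ---
\ref{sec:diff} Differentiation of the equation ---
\ref{sec:gram} The Gramian ---
\ref{sec:control} Controllability ---
\ref{sec:proof} Proof of the theorem ---
\ref{sec:tame} Appendix A. Tame estimates ---
\ref{sec:WP} Appendix B. The linear Cauchy problem.

\section{Introduction}\label{sec:intro}

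The subject of this paper is the controlled Schr\"odinger equation
\begin{equation}\label{NLS}
u_t+\ii u_{xx}+\mathcal N(x,u,u_x,u_{xx})=f,
\qquad t\in[0,T],\quad x\in\T:=\R/2\pi\Z,
\end{equation}
where the state $u$ and the control $f$ are complex. The nonlinearity contains two
derivatives and comes from a real Hamiltonian density $F$:
\[
\mathcal N=-\ii\big(\pa_{\bar z_0}F(x,u,u_x)-\pa_x\{\pa_{\bar z_1}F(x,u,u_x)\}\big),
\qquad
F\Big(x,\frac{y_1+\ii y_2}{\sqrt2},\frac{y_3+\ii y_4}{\sqrt2}\Big)=G(x,y_1,\dots,y_4).
\]
Here $\pa_{\bar z_0}=(\pa_{y_1}+\ii\pa_{y_2})/\sqrt2$,
$\pa_{\bar z_1}=(\pa_{y_3}+\ii\pa_{y_4})/\sqrt2$, and $G\in C^r(\T\times\R^4,\R)$
vanishes to third order:
\begin{equation}\label{cubic}
|G(x,y)|\le C|y|^3\qquad\text{for } |y|\le1 .
\end{equation}
For instance, $F=\frac12|u_x|^4$ gives $\mathcal N=\ii\pa_x(|u_x|^2u_x)$.

Write $\|\cdot\|_s$ for the norm of $H^s=H^s(\T)$, and set
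\[
\mathcal E_s:=C([0,T],H^s)\cap C^1([0,T],H^{s-2})\cap C^2([0,T],H^{s-4}),
\]
with its natural norm. We give a new proof of the following result of Baldi, Haus
and Montalto \cite[Theorem 1.1]{BHM}.

\begin{theorem}[Controllability]\label{thm:main}
Put $s_1=15$ and $r_1=25$. Fix a time $T>0$, a nonempty open set $\omega\subset\T$,
and $G\in C^{r_1}$ satisfying \eqref{cubic}. There is $\delta_*>0$, depending only
on $T,\omega,G$, such that the following holds whenever
$u_{in},u_{end}\in H^{s_1}$ and $\|u_{in}\|_{s_1}+\|u_{end}\|_{s_1}\le\delta_*$.

$(i)$ There is a control $f\in\mathcal E_{s_1}$, vanishing for $x\notin\omega$, for
which equation \eqref{NLS} with $u(0)=u_{in}$ has exactly one solution
$u\in\mathcal E_{s_1}$, and this solution satisfies $u(T)=u_{end}$.

$(ii)$ If $r\ge r_1$, $s\in[s_1,r-10]$, $G\in C^r$ and $u_{in},u_{end}\in H^s$,
then the same $u$ and $f$ belong to $\mathcal E_s$, and
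\begin{equation}\label{mainest}
\|u\|_{\mathcal E_s}+\|f\|_{\mathcal E_s}\le C_s\big(\|u_{in}\|_s+\|u_{end}\|_s\big),
\end{equation}
with $C_s$ depending only on $s,T,\omega,G$. In particular, \eqref{mainest} always
holds for $s=s_1$.
\end{theorem}

\begin{remark}
This is the full statement of \cite{BHM}: the index $s$ is real, the control is as
regular as the data, and neither $\delta_*$ nor $f$ depends on $s$. The universal
constants $r_1>s_1>10$ are unspecified in \cite{BHM}. We have not tried to optimize
our values.
\end{remark}

\subsection{Some related literature}

For the control of linear and semilinear Schr\"odinger equations we refer to
Jaffard \cite{Jaffard}, Lebeau \cite{Lebeau}, Dehman, G\'erard and Lebeau
\cite{DGL}, and Laurent \cite{Laurent}.

Quasi-linear dispersive equations have been controlled by two methods. The first
uses a Nash-Moser theorem, as in \cite{BFH,BH} for KdV equations and in \cite{BHM}.
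The proof in \cite{BHM} brings the linearized operator to constant coefficients by
five changes of variables, carries Ingham's inequality back through each of them,
applies the Hilbert uniqueness method (HUM), recovers the regularity of the linear
control, and concludes by the implicit function theorem of \cite{BH}. We know of no
other proof of Theorem \ref{thm:main}.

The second method is a paradifferential iteration, used for water waves by Alazard,
Baldi and Han-Kwan \cite{ABH} and by Zhu \cite{Zhu}. The closest work of this kind
is by Iandoli and Niu \cite{IN}. They control a special class of quasi-linear
Schr\"odinger equations on $\T^d$, $d\ge2$, for data that are small in $H^s$,
$s>d/2+2$. Their regularity is much lower than ours, and their proof uses
paralinearization, diagonalization and semiclassical defect measures.

Several of our ingredients come from earlier work. Differentiating the equation,
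weighting the energy and adding viscosity are standard in quasi-linear Cauchy
problems; see \cite{KPV,AAW}, and \cite{BMM,FI,Iandoli} for paradifferential
versions on tori. The Gramian comes from HUM \cite{Lions}. That it is an elliptic
operator whose symbol is an average along rays was shown for the wave equation by
Dehman and Lebeau \cite{DL}. Commutators with operators of order $-1$ are used for
Schr\"odinger equations in \cite{DGL,Laurent}, and the treatment of the compact
remainder follows the compactness-uniqueness idea of \cite{BLR}. The principle that
a smoothing remainder lets an ordinary fixed point theorem replace Nash-Moser
appears, in paradifferential form, in \cite{Hormander,AS}. Our contribution is the
explicit identity of Lemma \ref{lem:comm} and the way it combines with these ideas.

\subsection{Strategy of the proof}

Let $D=1+\pa_x$. The proof has three steps.

First, $v=D^{11}u$ solves an equation $v_t=P(v)v+R(v)+D^{11}f$, in which the
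coefficients of the second order operator $P(v)$ are much smoother than $v$, and the
quadratic term $R(v)$ is two derivatives smoother than $v$ (Section
\ref{sec:diff}). We freeze $P=P(w)$ and $R=R(w)$. The Cauchy problem for
$\pa_t-P$ is solved by an explicit weighted energy (Appendix B).

Second, we take $f=\chi D^{-11}\psi$, where $\chi$ is a cut-off function and
$\psi_t=P\psi$. We exhibit an operator $Q$ of order $-1$ such that $\chi+[P,Q]$ is
a positive function of time alone, up to a smoothing operator. It follows that the
Gramian $\psi(T)\mapsto v(T)$ is a positive multiple of the identity plus a
smoothing operator (Section \ref{sec:gram}). Its invertibility is then a question
about a weak norm, in which $P$ is a small perturbation of the free operator.
Moreover its inverse preserves higher regularity, with no further smallness
condition (Section \ref{sec:control}).

Third, the resulting map $w\mapsto v$ gains two derivatives, and taking a difference
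costs two. So it is a contraction on a ball of one Banach space. The same gain gives
part $(ii)$ by induction (Section \ref{sec:proof}).

No result of \cite{BHM} is used. Beyond textbook analysis, everything is proved below.

\subsection{Functional setting and the linearized operator}

From now on $u$ stands for the real vector $\sqrt2(\operatorname{Re}u,
\operatorname{Im}u)$, and likewise for $f,u_{in},u_{end}$. We write $G=G(x,y,p)$
with $y,p\in\R^2$, and $J=\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$.
Equation \eqref{NLS} becomes
\begin{equation}\label{real}
u_t=E(u)+f,\qquad
E(u):=J\big(-u_{xx}+G_y(x,u,u_x)-\pa_x\{G_p(x,u,u_x)\}\big).
\end{equation}
Its linearization is
$E'(u)h=J\big(-h_{xx}+G_{yy}h+G_{yp}h_x-\pa_x\{G_{yp}^Th+G_{pp}h_x\}\big)$.
The antisymmetric matrix $G_{yp}-G_{yp}^T$ is a multiple of $J$. Therefore
\begin{equation}\label{lin}
E'(u)=K\pa_{xx}+(K_x+c)\pa_x+C_0,\qquad K:=-JA,\quad A:=I+G_{pp}(x,u,u_x),
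\end{equation}
where $c$ is a \emph{scalar} function of $(x,u,u_x)$, $C_0$ is a matrix function of
$(x,u,u_x,u_{xx})$, and $K_x$ is the total derivative. Since $A$ is a symmetric
$2\times2$ matrix,
\begin{equation}\label{AJA}
AJA=\rho J,\qquad K^2=-\rho I,\qquad\text{where }\rho:=\det A .
\end{equation}
By \eqref{cubic}, $E(0)=0$ and $E'(0)=P_0:=-J\pa_{xx}$.

For $\s\in\R$, let $D^\s$ be the Fourier multiplier $(1+\ii k)^\s$ (principal
branch), acting componentwise. It preserves real functions, and we normalize
$\|h\|_\s=\|D^\s h\|_{L^2}$. For a function $a$, seen as a multiplication operator,
\begin{equation}\label{Leibniz}
Da=aD+a_x,\qquad D^na=\sum_{j=0}^n\binom nj(\pa_x^ja)D^{n-j}\quad(n=1,2,\dots).
\end{equation}
We denote by $\la\cdot,\cdot\ra$ the real $L^2$ product, by $\|\cdot\|_{T,\s}$ the
norm of $C_TH^\s:=C([0,T],H^\s)$, and we set
\[
Y_\s:=C_TH^\s\cap C^1([0,T],H^{\s-2}),\qquad |h|_\s:=\|h\|_{T,\s}+\|h_t\|_{T,\s-2}.
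\]
The norm of a tuple is the sum of the norms. The constants implied by $\lesssim$
depend only on $T,\omega,G$ and on the Sobolev indices in the inequality.
Throughout, $G\in C^r$ with $r\ge25$.

\section{Differentiation of the equation}\label{sec:diff}

\begin{lemma}\label{lem:structure}
Let $u\in H^{13}$ and $v=D^{11}u$. Then $D^{11}E(u)=P(v)v+R(v)$, where
\begin{equation}\label{P}
P(v)=K\pa_{xx}+(12K_x+c)\pa_x+Z_0+Z_1D^{-1}
\end{equation}
and $K,c$ are as in \eqref{lin}. The coefficients $A-I,c,Z_0,Z_1$ are functions of
$(x,u,Du,\dots,D^4u)$ that vanish at $u=0$. The term $R(v)$ is a function of
$(x,u,Du,\dots,D^9u)$ that vanishes at $u=0$ together with its first derivatives.
All these functions are of class $C^{\lfloor r\rfloor-13}$.
\end{lemma}

\begin{proof}
By the chain rule, $D^{11}E(u)=\Phi(x,u,Du,\dots,D^{13}u)$ for a function
$\Phi(x,z_0,\dots,z_{13})$ of class $C^{\lfloor r\rfloor-13}$. Let
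$e_j:=\pa_{z_j}\Phi$. Linearizing this identity at a smooth $u$ gives
\[
\sum_{j=0}^{13}e_jD^j=D^{11}E'(u)
=D^{11}\big(KD^2+(K_x+c-2K)D+K-K_x-c+C_0\big).
\]
Expand the right side by \eqref{Leibniz}. We find $e_{13}=K$ and
$e_{12}=12K_x+c-2K$, and we see that $e_{11},e_{10}$ involve at most four
derivatives of $u$ and five of $G$. Every finite jet is attained by a smooth $u$, so
$e_{10},\dots,e_{13}$ depend only on $(x,z_0,\dots,z_4)$. Hence $\Phi$ is affine in
its last four variables:
\[
\Phi=\sum_{j=10}^{13}e_jz_j+R(x,z_0,\dots,z_9).
\]
This gives \eqref{P}, with $Z_0=e_{11}+e_{12}+e_{13}$ and $Z_1=e_{10}$. At $u=0$ we
have $\Phi=0$ and $\sum e_jD^j=-J(D^{13}-2D^{12}+D^{11})$, which gives the vanishing
properties.
\end{proof}

We now freeze the coefficients at a function $w\in Y_2$ with $|w|_2\le1$, that is,
we evaluate them at $u=D^{-11}w$. Call $\s$ \emph{admissible} if $0\le\s\le r-21$
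and $w\in Y_{\max\{2,\s-2\}}$, and in that case put
\[
N_\s:=|w|_{\max\{2,\s-2\}}.
\]
Every $\s\in[0,4]$ is admissible, with $N_\s=|w|_2$.

\begin{lemma}\label{lem:coeff}
For admissible $\s$,
\begin{equation}\label{coeff}
|A-I,\,c,\,Z_0,\,Z_1|_{\s+5}\lesssim N_\s,\qquad |R(w)|_\s\lesssim|w|_2N_\s .
\end{equation}
If $|w|_2,|w'|_2\le\e\le1$ and $\tau\in\{0,2\}$, then
\begin{equation}\label{lip}
\|(P(w)-P(w'))h\|_{T,\tau}\lesssim|w-w'|_2\|h\|_{T,\tau+2},\qquad
\|R(w)-R(w')\|_{T,2}\lesssim\e|w-w'|_2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\s\ge4$. Each quantity has the form $\Phi(x,z)$, with $\Phi(x,0)=0$.
For the coefficients, $z=(D^{-11}w,\dots,D^{-7}w)$, so $|z|_{\s+5}\lesssim N_\s$.
For $R$, $z=(D^{-11}w,\dots,D^{-2}w)$, so $|z|_\s\lesssim N_\s$. In both cases
$|z|_4\lesssim|w|_2$. Apply \eqref{prod} and Lemma \ref{lem:comp} to
\[
\Phi(x,z)-\Phi(x,z')=\int_0^1\Phi_z(x,z'+\lambda(z-z'))\,d\lambda\;(z-z'),
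\qquad \pa_t\Phi(x,z)=\Phi_z(x,z)z_t .
\]
This gives continuity in time and the bounds for the coefficients. Since
$R_z(x,0)=0$, the first formula applied to $R_z$ gives
$\|R_z(\cdot,z)\|_\tau\lesssim\|z\|_\tau$ for $1\le\tau\le\s$, and the bounds for
$R$ follow. We have used Lemma \ref{lem:comp} for derivatives of $\Phi$ of order at
most two and indices at most $\s+5$, which is allowed because
$\lfloor r\rfloor-15\ge\s+5$.
\end{proof}

Fix $\e_0\in(0,1]$ so that $|w|_2\le\e_0$ implies $\frac12I\le A\le\frac32I$. In
Sections \ref{sec:gram}, \ref{sec:control} and Appendix B we assume
$|w|_2\le\e_0$ and write $P=P(w)$. By \eqref{coeff} and \eqref{prod}, for admissible
$\s$ and $0\le\tau\le\s$,
\begin{equation}\label{Ptame}
\|Ph\|_\tau+\|P_th\|_\tau\lesssim\|h\|_{\tau+2}+N_\s\|h\|_2 .
\end{equation}

\section{The Gramian}\label{sec:gram}

Fix $\chi\in C_c^\infty(\omega)$ with $\chi\ge0$ and $\chi\not\equiv0$. If
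$f=\chi D^{-11}\psi$, then $D^{11}f=X\psi$, where
\[
X:=D^{11}\chi D^{-11}=\chi+\sum_{j=1}^{11}\binom{11}j(\pa_x^j\chi)D^{-j}.
\]

We call \emph{coefficient} a function $a$ that belongs to $C_TH^{\s+1}$, with
$\|a\|_{T,\s+1}\lesssim1+N_\s$, for all admissible $\s$. By \eqref{prod}, it
satisfies $\|ah\|_\tau\lesssim\|h\|_\tau+N_\s\|h\|_0$ for $0\le\tau\le\s$. We call
\emph{smoothing} a finite sum of products of coefficients and factors $D^{-1}$, each
product containing at least one factor $D^{-1}$. Thus a smoothing operator $W$
satisfies
\begin{equation}\label{smoothing}
\|Wh\|_\s\lesssim\|h\|_{\s-1}+N_\s\|h\|_0\qquad\text{for admissible }\s\ge1 .
\end{equation}
We write $W_1\equiv W_2$ if $W_1-W_2$ is smoothing. For example, $X\equiv\chi$.

\begin{lemma}[Commutator identity]\label{lem:comm}
There are smoothing operators $Q,W$ and a continuous scalar function $m(t)\gtrsim1$
such that $Q_t$ is smoothing and
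\begin{equation}\label{identity}
X=m+Q_t-[P,Q]+W .
\end{equation}
\end{lemma}

\begin{proof}
Let $\pa_x^{-1}$ denote the primitive with zero mean, and define
\begin{gather*}
m:=\frac{\int_\T\chi\rho^{-1/4}\,dx}{\int_\T\rho^{-1/4}\,dx},\qquad
q:=\tfrac12\rho^{-3/4}\,\pa_x^{-1}\big(\rho^{-1/4}(\chi-m)\big),\\
Q:=qKD^{-1}+\tfrac{21}2qK_xD^{-2}.
\end{gather*}
The choice of $m$ makes $\rho^{-1/4}(\chi-m)$ have zero mean, and $m\gtrsim1$
because $\frac14\le\rho\le\frac94$. By \eqref{coeff} and Appendix A,
$|q|_{\s+5}\lesssim1+N_\s$. Hence $q,K,c,Z_0,Z_1$ are coefficients, and so are their
derivatives $\pa_x^j$ ($j\le3$), $\pa_t$ and $\pa_t\pa_x$. No other derivatives
occur below. In particular $Q\equiv Q_t\equiv0$.

Write $P=KD^2+BD+Z$, with $B=12K_x+c-2K$ and $Z=K-12K_x-c+Z_0+Z_1D^{-1}$. From
\eqref{Leibniz} we get the exact identities
\[
D^{-1}aD=a-D^{-1}a_x,\qquad D^{-1}aD^2=aD-a_x+D^{-1}a_{xx},
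\]
and therefore $D^{-2}KD^2\equiv K$ and $D^{-2}BD\equiv0$. It follows that
\begin{align*}
[KD^2,\,qKD^{-1}]&\equiv 2K(qK)_x+qKK_x=2q_xK^2+3qKK_x,\\
[BD,\,qKD^{-1}]&\equiv q[B,K]=-12\,q[K,K_x],\\
[KD^2,\,\tfrac{21}2qK_xD^{-2}]&\equiv\tfrac{21}2\,q[K,K_x].
\end{align*}
The remaining commutators $[BD,qK_xD^{-2}]$ and $[Z,Q]$ are smoothing. We add up, and
use $3KK_x-\frac32[K,K_x]=\frac32(K^2)_x$ and $K^2=-\rho I$:
\[
[P,Q]\equiv-2\rho q_x-\tfrac32\rho_xq=-2\rho^{1/4}(\rho^{3/4}q)_x=m-\chi .
\]
Since $X\equiv\chi$ and $Q_t\equiv0$, this is \eqref{identity}.
\end{proof}

\begin{remark}
At a given energy, a ray travels with speed proportional to $\rho^{1/4}$. So $m$ is
the time average of $\chi$ along one turn around the circle. The same weight defines
the change of space variable in \cite[Section 2.2]{BHM}.
\end{remark}

Given $\xi\in H^2$, let $\psi,v\in Y_2$ be the solutions, provided by Lemma
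\ref{lem:cauchy}, of
\begin{equation}\label{defGamma}
\psi_t=P\psi,\quad\psi(T)=\xi,\qquad\qquad v_t=Pv+X\psi,\quad v(0)=0 .
\end{equation}
We call $\Gamma\xi:=v(T)$ the \emph{Gramian}. Unlike in HUM, $\psi$ solves the
equation itself and not its adjoint, and $\Gamma$ need not be symmetric.

\begin{lemma}\label{lem:gram}
We have $\Gamma=\mu I+\Theta$, where $\mu\gtrsim1$ is a constant. For admissible
$\s\ge1$, the operator $\Theta$ maps $H^2\cap H^{\s-1}$ into $H^\s$, with
\begin{equation}\label{Theta}
\|\Theta\xi\|_\s\lesssim\|\xi\|_{\s-1}+N_\s\|\xi\|_0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $M(t):=\int_0^tm$ and $\tilde v:=v-(M+Q)\psi\in Y_2$. Since
$(\pa_t-P)(Q\psi)=(Q_t-[P,Q])\psi$, identity \eqref{identity} gives
\[
\tilde v_t=P\tilde v+W\psi,\qquad\tilde v(0)=-Q(0)\psi(0).
\]
Take $\mu:=M(T)$, so that $\Theta\xi=Q(T)\xi+\tilde v(T)$. Now \eqref{Theta} follows
from Lemma \ref{lem:cauchy} for $\psi$ in $H^{\s-1}$, from \eqref{smoothing} for $Q$
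and $W$, and from Lemma \ref{lem:cauchy} for $\tilde v$ in $H^\s$.
\end{proof}

For $w=0$ we have $P=P_0$, and the Gramian is
$\Gamma_0=\int_0^Te^{(T-t)P_0}Xe^{(t-T)P_0}\,dt$.

\begin{lemma}[Free Gramian]\label{lem:free}
The operator $\Gamma_0$ is invertible on $L^2$.
\end{lemma}

\begin{proof}
By \eqref{Theta} with $\s=1$ and density, $\Gamma_0$ is a nonzero multiple of the
identity plus a compact operator on $L^2$. So it suffices to prove injectivity. Let
$\Gamma_0\xi=0$, $\eta:=D^{-11}\xi$ and $\phi(t):=e^{(t-T)P_0}\eta$. The group
$e^{tP_0}$ is unitary and commutes with $D$, hence
\[
0=\la D^{-11}\Gamma_0\xi,\eta\ra=\int_0^T\!\!\int_\T\chi|\phi|^2\,dx\,dt .
\]
Identifying $\R^2$ with $\C$, we have
$\phi(t,x)=\sum_{k\in\Z}\hat\eta_ke^{\ii kx}e^{\ii k^2(t-T)}$ with
$\sum|\hat\eta_k|<\infty$. Fix $x$ with $\chi(x)>0$. As a function of $t$, this sum
is holomorphic for $\operatorname{Im}t>0$, continuous up to the real axis, and zero
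on $(0,T)$. By Schwarz reflection it vanishes identically. Its Fourier coefficients
in $t$ give $\hat\eta_ke^{\ii kx}+\hat\eta_{-k}e^{-\ii kx}=0$ for all $k$. This
holds for all $x$ in an interval, so $\eta=0$.
\end{proof}

\section{Controllability}\label{sec:control}

We solve the linear control problem with a source term in both equations:
\begin{equation}\label{system}
v_t=Pv+X\psi+g,\qquad\psi_t=P\psi+h,\qquad v(0)=\alpha,\quad v(T)=\beta .
\end{equation}
The data $\dat=(\alpha,\beta,g,h)$ lie in
$\mathcal F_\s:=(H^\s)^2\times(C_TH^\s)^2$, whose norm we denote by $\|\dat\|_\s$.

\begin{theorem}[Linear control problem]\label{thm:linear}
There is $\e_1\in(0,\e_0]$, depending only on $T,\omega,G$, such that for
$|w|_2\le\e_1$ and $\dat\in\mathcal F_2$, problem \eqref{system} has exactly one
solution $(v,\psi)\in Y_2\times Y_2$. If $\s\ge2$ is admissible and
$\dat\in\mathcal F_\s$, then $v,\psi\in Y_\s$ and
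\begin{equation}\label{linest}
|v,\psi|_\s\lesssim\|\dat\|_\s+N_\s\|\dat\|_2 .
\end{equation}
\end{theorem}

\begin{proof}
Given $\xi\in H^2$, solve the second equation with $\psi(T)=\xi$, and then the first
with $v(0)=\alpha$. By linearity $v(T)=\Gamma\xi+\zeta$, where $\zeta$ is the value
obtained for $\xi=0$. Thus \eqref{system} is equivalent to
\begin{equation}\label{xi}
\mu\xi+\Theta\xi=\beta-\zeta .
\end{equation}
For admissible $\s$, Lemma \ref{lem:cauchy} gives
\begin{equation}\label{duh}
\|\beta-\zeta\|_\s\lesssim\|\dat\|_\s+N_\s\|\dat\|_0,\qquad
\|v,\psi\|_{T,\s}\lesssim\|\xi\|_\s+\|\dat\|_\s+N_\s(\|\xi\|_0+\|\dat\|_0).
\end{equation}

\emph{(Existence and uniqueness).} Let $(v,\psi)$ be a solution and $\xi=\psi(T)$.
Then $(v,\psi)$ also solves \eqref{system} with $P_0$ in place of $P$ and with
sources $g+(P-P_0)v$ and $h+(P-P_0)\psi$ in $C_TL^2$. By Lemma \ref{lem:free},
Duhamel's formula for $e^{tP_0}$, \eqref{lip} and \eqref{duh},
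\[
\|\xi\|_0\lesssim\|\Gamma_0\xi\|_0\lesssim\|\dat\|_0+|w|_2\|v,\psi\|_{T,2}
\lesssim\|\dat\|_2+|w|_2\|\xi\|_2 .
\]
On the other hand, \eqref{xi}, \eqref{duh} and \eqref{Theta} give
$\|\xi\|_2\lesssim\|\dat\|_2+\|\xi\|_1$. Since $\|\xi\|_1^2\le\|\xi\|_0\|\xi\|_2$,
we deduce
\[
\|\xi\|_2\lesssim\|\dat\|_2+\|\xi\|_0\lesssim\|\dat\|_2+|w|_2\|\xi\|_2 .
\]
Choose $\e_1$ so that the last term can be absorbed. Then
$\|\xi\|_2\lesssim\|\dat\|_2$. Taking $\dat=0$ shows that $\Gamma$ is injective on
$H^2$. By \eqref{Theta}, $\Theta$ is compact on $H^2$. Hence $\Gamma$ is bijective,
and \eqref{xi} has exactly one solution.

\emph{(Higher regularity).} Let $\s>2$ be admissible and $\dat\in\mathcal F_\s$. If
$\xi\in H^{\s-1}$, then \eqref{xi}, \eqref{duh} and \eqref{Theta} show that
$\xi\in H^\s$, with
\[
\|\xi\|_\s\lesssim\|\dat\|_\s+N_\s\|\dat\|_2+\|\xi\|_{\s-1}.
\]
Induction in unit steps, starting from the bound in $H^2$, removes the last term.
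Then $v,\psi\in Y_\s$ by Lemma \ref{lem:cauchy}. Estimate \eqref{linest} follows from
\eqref{duh} and, for the time derivatives, from \eqref{system} and \eqref{Ptame}.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

Put $\alpha:=D^{11}u_{in}$, $\beta:=D^{11}u_{end}$ and
$\delta:=\|\alpha,\beta\|_4=\|u_{in},u_{end}\|_{15}$. We assume $\delta\le1$.

\medskip\noindent\emph{(Fixed point).}
Let $\e\le\e_1$, and let $\mathcal B$ be the closed ball $\{|w|_2\le\e\}$ of the
Banach space $Y_2$. For $w\in\mathcal B$, let $(v,\psi)$ solve \eqref{system} with
$P=P(w)$ and $\dat=(\alpha,\beta,R(w),0)$. Since $N_4=|w|_2$, estimates
\eqref{linest} and \eqref{coeff} with $\s=4$ give
\begin{equation}\label{ball}
|v,\psi|_4\le C_1(\delta+\e|w|_2).
\end{equation}
Let $(v',\psi')$ correspond to another $w'\in\mathcal B$. Then $(v-v',\psi-\psi')$
solves \eqref{system} with $P=P(w)$ and
\[
\dat=\big(0,\ 0,\ (P(w)-P(w'))v'+R(w)-R(w'),\ (P(w)-P(w'))\psi'\big).
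\]
By \eqref{linest} with $\s=2$, \eqref{lip}, and \eqref{ball} for $(v',\psi')$,
\[
|v-v'|_2\le C_2(\delta+\e)|w-w'|_2 .
\]
The constants do not depend on $\e$ or $\delta$. Let $C:=\max\{1,C_1,C_2\}$, fix
$\e\le\min\{\e_1,1/(4C)\}$, and choose $\delta_*$ so that $\delta\le\e/(4C)$. Then
$w\mapsto v$ is a contraction of $\mathcal B$. Let $v=w$ be its fixed point, and
$\psi$ the associated function. By \eqref{ball},
\begin{equation}\label{base}
|v,\psi|_4\le2C\delta .
\end{equation}
Define $u:=D^{-11}v$ and $f:=\chi D^{-11}\psi$. By Lemma \ref{lem:structure},
\[
D^{11}\big(u_t-E(u)-f\big)=v_t-P(v)v-R(v)-X\psi=0 .
\]
So $u$ solves \eqref{real}, with $u(0)=u_{in}$ and $u(T)=u_{end}$, and $f$ vanishes
outside $\omega$. The construction has involved only the indices $\s\le4$.

\medskip\noindent\emph{(Regularity).}
Let $r,s$ be as in part $(ii)$, and put $\s:=s-11\in[4,r-21]$. We claim that
$v,\psi\in Y_\s$ and
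\begin{equation}\label{high}
|v,\psi|_\s\lesssim\|\alpha,\beta\|_\s .
\end{equation}
For $\s=4$ this is \eqref{base}. Let $\s>4$, and assume the claim for the index
$\max\{4,\s-2\}$. Then $\s$ is admissible for $w=v$, and
$N_\s\lesssim\|\alpha,\beta\|_\s$. By \eqref{coeff}, the data
$\dat=(\alpha,\beta,R(v),0)$ satisfy $\|\dat\|_\s\lesssim\|\alpha,\beta\|_\s+N_\s$
and $\|\dat\|_2\lesssim1$. Theorem \ref{thm:linear} now gives \eqref{high}, and the
claim follows by induction.

Differentiating the equations in time, we get
\[
\psi_{tt}=P_t\psi+P\psi_t,\qquad v_{tt}=P_tv+Pv_t+X\psi_t+\pa_t\{R(v)\}.
\]
By \eqref{Ptame}, \eqref{coeff}, \eqref{base} and \eqref{high}, the right sides
belong to $C_TH^{\s-4}$, with norms $\lesssim\|\alpha,\beta\|_\s$. Therefore
$u,f\in\mathcal E_s$ and \eqref{mainest} holds.

\medskip\noindent\emph{(Uniqueness).}
Let $\tilde u\in\mathcal E_{15}$ be any solution with the same $f$ and $u_{in}$, and
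put $h:=\tilde u-u$. Let $[0,t_0]$ be the largest interval starting at $0$ on which
$h=0$, and suppose $t_0<T$. By \eqref{lin},
\[
h_t=-J\bar Ah_{xx}+(-J\bar A_x+\bar c)h_x+\bar C_0h,
\]
where a bar denotes the average over $\lambda\in[0,1]$ of the value at $u+\lambda h$.
At time $t_0$ we have $\bar A\ge\frac12I$, so $\bar A\ge\frac14I$ for $t$ near
$t_0$. There, Lemma \ref{lem:energy} for $\bar A,\bar c$ and $\gamma=1$ gives
$\frac{d}{dt}\la Sh,h\ra\le C'\la Sh,h\ra$ for some constant $C'$. By Gronwall's
inequality $h=0$ on a larger interval, a contradiction. This proves Theorem
\ref{thm:main}.\qed

\begin{remark}
If one drops $\psi$ and the final condition, and uses Lemma \ref{lem:cauchy} in place
of Theorem \ref{thm:linear}, the same argument proves the local existence and
uniqueness result \cite[Theorem 1.3]{BHM}.
\end{remark}

\section{Appendix A. Tame estimates}\label{sec:tame}

The two lemmas of this appendix are classical (see, e.g., \cite{Moser,AG}). In the
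form that we need, their proofs are short.

\begin{lemma}[Products]\label{lem:prod}
For real $\tau\ge0$,
\begin{align}
\|ah\|_\tau&\lesssim\|a\|_1\|h\|_\tau
+\min\{\|a\|_{\tau+1}\|h\|_0,\ \|a\|_\tau\|h\|_1\},\label{prod}\\
\|D^\tau(ah)-aD^\tau h\|_0&\lesssim\|a\|_2\|h\|_{\tau-1}+\|a\|_{\tau+2}\|h\|_{-1},
\label{comm1}\\
\|D^\tau(ah)-aD^\tau h-\tau a_xD^{\tau-1}h\|_0
&\lesssim\|a\|_3\|h\|_{\tau-2}+\|a\|_{\tau+3}\|h\|_{-2}.\label{comm2}
\end{align}
\end{lemma}

\begin{proof}
For $n=0,1,2$ respectively, the left side is a constant times the $\ell^2$ norm in
$k$ of $\sum_{j+l=k}\theta_n(j,l)\hat a_j\hat h_l$. Here $\theta_n$ is
$(1+\ii l+\ii j)^\tau$ minus the terms of degree less than $n$ of its Taylor
expansion in $j$. With $\la j\ra:=|1+\ii j|$, we have
\[
|\theta_n(j,l)|\lesssim\la j\ra^n\la l\ra^{-n}\big(\la l\ra^\tau+\la j\ra^\tau\big).
\]
For $|j|\le|l|/2$ this is Taylor's formula. Otherwise $\la l\ra\le2\la j\ra$, and
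each term of $\theta_n$ obeys the bound. Conclude by Young's inequality
$\ell^1*\ell^2\subset\ell^2$ and by $\sum_j|\hat b_j|\lesssim\|b\|_1$.
\end{proof}

\begin{lemma}[Composition]\label{lem:comp}
Let $\tau\ge0$ and $\Phi\in C^k(\T\times\R^d)$, with $k\ge\max\{1,\tau\}$ an
integer. If $z\in H^\tau$ lies in a fixed ball of $H^2$, then
$\|\Phi(\cdot,z)\|_\tau\le C(1+\|z\|_\tau)$, where $C$ depends on $\tau$, $\Phi$
and the ball.
\end{lemma}

\begin{proof}
For $\tau\le1$ this follows from $\pa_x\{\Phi(x,z)\}=\Phi_x+\Phi_zz_x$. For
$\tau>1$, the same formula and \eqref{prod} bound $\|\Phi(\cdot,z)\|_\tau$ by a
constant times
\[
1+\|\Phi_x(\cdot,z)\|_{\tau-1}+\|\Phi_z(\cdot,z)\|_1\|z\|_\tau
+\|\Phi_z(\cdot,z)\|_{\tau-1}\|z\|_2 ,
\]
and we conclude by induction in unit steps.
\end{proof}

\section{Appendix B. The linear Cauchy problem}\label{sec:WP}

\begin{lemma}[Weighted energy]\label{lem:energy}
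Let $A\in C^2(\T)$ be a symmetric positive definite $2\times2$ matrix, let
$c\in C^1(\T)$ be scalar, and let $\gamma\in\R$. Put $K=-JA$, $\rho=\det A$ and
$S:=\rho^{\gamma/2-1}A$. Then
\[
\big|\big\la S\big(Kz_{xx}+(\gamma K_x+c)z_x\big),z\big\ra\big|\le C\|z\|_0^2
\qquad\text{for all }z\in H^2,
\]
where $C$ depends only on $\gamma$, $\|A\|_{C^2}$, $\|c\|_{C^1}$ and a positive
lower bound for $A$.
\end{lemma}

\begin{proof}
By \eqref{AJA}, $SK=-\rho^{\gamma/2}J$. The antisymmetric part of $AJA_x$ is
$\frac12(AJA)_x=\frac12\rho_xJ$, so that of $\gamma SK_x$ is $-(\rho^{\gamma/2})_xJ$.
Since $cS$ is symmetric,
\[
S\big(Kz_{xx}+(\gamma K_x+c)z_x\big)=-(\rho^{\gamma/2}Jz_x)_x+\Sigma z_x
\]
with a symmetric matrix $\Sigma\in C^1(\T)$. The first term is orthogonal to $z$,
because $Jz_x\cdot z_x=0$. For the second,
$\la\Sigma z_x,z\ra=-\frac12\la\Sigma_xz,z\ra$.
\end{proof}

\begin{lemma}[Well-posedness]\label{lem:cauchy}
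Let $|w|_2\le\e_0$, $t_0\in[0,T]$, $h_0\in H^2$ and $g\in C_TH^2$. The problem
$h_t=Ph+g$, $h(t_0)=h_0$ has exactly one solution $h\in Y_2$. If $\s$ is admissible,
$h_0\in H^\s$ and $g\in C_TH^\s$, then $h\in Y_\s$ and
\begin{equation}\label{cauchy}
\|h\|_{T,\s}\lesssim\|h_0\|_\s+\|g\|_{T,\s}+N_\s\big(\|h_0\|_0+\|g\|_{T,0}\big).
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:energy} with $\gamma=12$ and Gronwall's
inequality.

For existence, let $\s\ge2$ be admissible, and assume first that $h_0,g$ are
trigonometric polynomials in $x$. For $0<\nu\le1$, consider
\[
h_t=Ph-\nu\pa_x^4h+g,\qquad h(t_0)=h_0,\qquad t\ge t_0 .
\]
(For $t\le t_0$, change the sign of $\nu$; the argument is the same.) By
\eqref{coeff}, $P(t)$ is continuous with values in
$\mathcal L(H^{\s+6},H^{\s+4})$. Also $e^{-\nu t\pa_x^4}$ maps $H^{\s+4}$ to
$H^{\s+6}$ with norm at most $C_\nu t^{-1/2}$ for $0<t\le T$. Iterating Duhamel's
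formula gives a solution $h=h^\nu\in C_TH^{\s+6}$.

Let $0\le\tau\le\s+2$ and $z:=D^\tau h$. Apply \eqref{comm2} to $Kh_{xx}$,
\eqref{comm1} to the first order term of $Ph$, and \eqref{prod} to the other terms.
Using \eqref{coeff} and $D^{\tau-1}h_{xx}=z_x-D^{-1}z_x$, we obtain
\[
z_t=Kz_{xx}+\big((12+\tau)K_x+c\big)z_x-\nu\pa_x^4z+\tilde g,\qquad
\|\tilde g\|_0\lesssim\|z\|_0+\|g\|_\tau+N_\s\|h\|_0 .
\]
Let $S$ be the weight of Lemma \ref{lem:energy} for $\gamma=12+\tau$. It is uniformly
positive definite, and $S,S_x,S_{xx},S_t$ are bounded. Since
$\|z_x\|_0^2\le\|z\|_0\|z_{xx}\|_0$,
\[
\la S\pa_x^4z,z\ra=\la Sz_{xx},z_{xx}\ra+\la z_{xx},2S_xz_x+S_{xx}z\ra
\ge-C\|z\|_0^2 .
\]
Hence, uniformly in $\nu$,
\[
\frac{d}{dt}\la Sz,z\ra\lesssim\la Sz,z\ra+\big(\|g\|_\tau+N_\s\|h\|_0\big)^2 .
\]
Apply Gronwall's inequality first with $\tau=0$, where $N_\s$ can be replaced by
$N_2\le1$, and then with general $\tau$. This gives
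\begin{equation}\label{visc}
\|h^\nu\|_{T,\tau}\lesssim\|h_0\|_\tau+\|g\|_{T,\tau}
+N_\s\big(\|h_0\|_0+\|g\|_{T,0}\big),\qquad0\le\tau\le\s+2 .
\end{equation}
So $h^\nu$ is bounded in $C_TH^{\s+2}$, and $\pa_th^\nu$ is bounded in $H^{\s-2}$
uniformly in time. By Ascoli's theorem, along a sequence $\nu\to0$ the functions
$h^\nu$ converge in $C_TH^\s$ to a solution $h\in Y_\s$, which satisfies
\eqref{visc} for $\tau\le\s$. General data follow by linearity and density. Finally,
\eqref{cauchy} for indices in $[0,2)$ is contained in \eqref{visc} with $\s=2$.
\end{proof}

\end{document}
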